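\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sfd}{\mathsf d}
\newcommand{\emp}{\mathsf e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\prob}{\mathcal P}
\newcommand{\rmB}{\mathrm B}
\newcommand{\rmC}{\mathrm C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}[1]{\mathsf L_{#1}}
\newcommand{\cyl}{\mathfrak C(\prob(X),\sE)}
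\newcommand{\mrg}[1]{|\mathrm D #1|_{\star,q}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\diam}{diam}

\title[Cylinder functions in Wasserstein Sobolev spaces]{Wasserstein Sobolev spaces: a short proof of the density of cylinder functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Sodini's theorem that cylinder functions are dense in energy in $H^{1,q}(\prob_p(X),W_p,\mm)$, where $X$ is a separable Banach space or any complete and separable metric space, and $\mm$ is any finite Borel measure. By averaging polynomials over independent samples, we show that $W_p$ is the supremum of the increments of $1$-Lipschitz cylinder functions. An explicit formula then approximates each bounded Lipschitz function at every point, with control of the asymptotic Lipschitz constant. Kantorovich duality and optimal potentials are not used.
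\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sobolev functions on a metric measure space can be defined by relaxing the local Lipschitz constants of Lipschitz functions \cite{Cheeger,AGS14,AGS13}. To understand the resulting space in a concrete case, one looks for a smaller class of functions which gives the same relaxation and whose Lipschitz constants can be computed. On the Wasserstein space $(\prob_p(X),W_p)$ over a metric space $(X,\sfd)$, the natural candidates are the \emph{cylinder functions}
\begin{equation}\label{eq:cyl}
F(\mu)=\psi\Big(\int_X\phi_1\dd\mu,\dots,\int_X\phi_k\dd\mu\Big),\qquad k\in\N,\quad \psi\in\rmC^1_b(\R^k),\quad \phi_1,\dots,\phi_k\in\sE,
\end{equation}
where $\sE$ is a given algebra of bounded Lipschitz functions on $X$. We denote their set by $\cyl$. It is \emph{dense in $q$-energy} if every Sobolev function $F$ is a limit of cylinder functions whose asymptotic Lipschitz constants converge in $L^q$ to the minimal relaxed gradient of $F$ (see Definition \ref{def:dense}).

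Fornasier, Savar\'e and Sodini \cite{FSS} proved this property for $p=q=2$ over Euclidean spaces, Riemannian manifolds and Hilbert spaces. The general case is the main result of Sodini \cite[Theorems 1.1 and 4.18]{Sodini}, who deduced from it criteria for reflexivity, uniform convexity and Clarkson's inequalities.

\begin{theorem}[Sodini]\label{thm:main}
Let $p,q\in(1,+\infty)$ and assume one of the following:
\begin{enumerate}[\rm(a)]
\item $X=\B$ is a separable Banach space and $\sE=\rmC^1_b(\B)$ is the algebra of bounded, Lipschitz and continuously differentiable functions;
\item $(X,\sfd)$ is a complete and separable metric space and $\sE$ is the unital algebra generated by a sequence $(\phi_k)_k\subset\Lip_b(X)$ with $\sfd(x,y)=\sup_k|\phi_k(x)-\phi_k(y)|$ for all $x,y\in X$.
\end{enumerate}
Then, for every finite positive Borel measure $\mm$ on $\prob_p(X)$, the algebra $\cyl$ is dense in $q$-energy in $D^{1,q}(\prob_p(X),W_p,\mm)$ and in $H^{1,q}(\prob_p(X),W_p,\mm)$.
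\end{theorem}

The proof in \cite{Sodini} rests on a criterion of \cite{FSS}, obtained by Hopf--Lax techniques, which reduces the problem to the functions $W_p(\cdot,\nu)$. These are approximated by means of Kantorovich potentials for a smooth and strictly convex norm on $\R^d$, which requires estimates and compactness results for the potentials and their gradients. Two more limits lead to arbitrary norms and then to metric spaces. The recent account \cite{FS26} also derives the density from the criterion of \cite{FSS}.

The purpose of this note is to give an elementary proof. Following Savar\'e \cite{Savare}, call an algebra $\sE\subset\Lip_b(X)$ \emph{compatible} if
\begin{equation}\label{eq:comp}
\sfd(x,y)=\sup\big\{|\phi(x)-\phi(y)|:\phi\in\sE,\ \Lip(\phi)\le1\big\}\quad\text{for all }x,y\in X.
\end{equation}
The algebras in (a) and (b) are compatible. Our main observation (Theorem \ref{thm:lift}) is that \emph{compatibility passes from $\sE$ to $\cyl$}. The reason is that the average
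\begin{equation}\label{eq:average}
\mu\mapsto\int_{X^N}u\dd\mu^{\otimes N}
\end{equation}
does not increase Lipschitz constants, and is a cylinder function whenever $u$ is a polynomial in the quantities $\phi(x_i)$, $\phi\in\sE$. If $u$ is close to the distance between the empirical measure of $(x_1,\dots,x_N)$ and $\nu$, then \eqref{eq:average} is close to $W_p(\mu,\nu)$ by the law of large numbers.

Compatible unital algebras are dense in energy by \cite[Theorems 3.2.7 and 5.3.1]{Savare}, so this observation already implies Theorem \ref{thm:main}. We do not rely on that result: we prove it directly, in a pointwise form (Theorem \ref{thm:pointwise}). The outcome is the following stronger statement, which involves neither $\mm$ nor $q$ and includes $p=1$.

\begin{theorem}\label{thm:main2}
Let $(X,\sfd)$ be complete and separable, let $p\in[1,+\infty)$ and let $\sE\subset\Lip_b(X)$ be a compatible algebra. For every $F\in\Lip_b(\prob_p(X))$ there is a uniformly bounded and equi-Lipschitz sequence $(F_n)_n\subset\cyl$ such that
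\[
\lim_nF_n(\mu)=F(\mu),\qquad\limsup_n\lip F_n(\mu)\le\lip F(\mu)\qquad\text{for every }\mu\in\prob_p(X).
\]
\end{theorem}

Both steps build on known ideas. Averaging over empirical measures is the device of Bernstein's proof of the Weierstrass theorem. Cosso and Martini \cite{CM} used it on $\prob_2(\R^d)$ to obtain smooth approximations with the same Lipschitz constant, and it appears in \cite[Section 4.4]{Peyre} as a method of polynomial approximation. We have not found it applied to the density in energy. The radial majorants in the proof of Theorem \ref{thm:pointwise} are a variant of those in the extension theorem of Di Marino, Gigli and Pratelli \cite{DGP}. The statement of Theorem \ref{thm:pointwise} is modelled on a result of Pasqualetto \cite{Pasqualetto}, who used \cite{DGP} and finite rank operators to obtain such an approximation on $\sigma$-compact subsets of Banach spaces. For BV functions, the density of compatible algebras and of cylinder functions is treated in \cite{PS} by means of derivations.

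\medskip
\noindent\textbf{\emph{Plan of the paper.}} \textbf{Section \ref{sec:metric}} concerns a general metric space and proves that compatible unital algebras are dense in energy. \textbf{Section \ref{sec:wass}} records three elementary facts on samples and the Wasserstein distance. In \textbf{Section \ref{sec:main}} we prove that cylinder functions are compatible and deduce Theorems \ref{thm:main} and \ref{thm:main2}.

\section{Metric Sobolev spaces and compatible subalgebras}\label{sec:metric}

Throughout this section $(Y,\sfd)$ is a separable metric space and $\Lip_b(Y)$ is the algebra of bounded Lipschitz functions on it. Balls $\rmB(x,r)$ are closed. We write $\Lip(f,A)$ for the Lipschitz constant of $f$ on $A$ (zero if $A$ is a point), $\Lip(f):=\Lip(f,Y)$, and
\[
\lip f(x):=\lim_{r\downarrow0}\Lip(f,\rmB(x,r))
\]
for the asymptotic Lipschitz constant.

Let $\mm$ be a finite positive Borel measure on $Y$ and let $q\in(1,+\infty)$. A function $G\in L^q(\mm)$ is a \emph{$q$-relaxed gradient} of a measurable $f:Y\to\R$ if there are $u_n\in\Lip_b(Y)$ such that $u_n\to f$ in $\mm$-measure and $\lip u_n$ converges weakly in $L^q(\mm)$ to some $\tilde G\le G$. The functions having a relaxed gradient form the space $D^{1,q}(Y,\sfd,\mm)$, and $H^{1,q}:=D^{1,q}\cap L^q(\mm)$. The relaxed gradients of $f\in D^{1,q}$ form a closed convex set, whose unique element of minimal norm is denoted by $\mrg f$; see \cite{AGS14,AGS13,Savare}.

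\begin{definition}[Density in energy]\label{def:dense}
An algebra $\sA\subset\Lip_b(Y)$ is \emph{dense in $q$-energy} in $D^{1,q}$ if for every $f\in D^{1,q}$ there are $f_n\in\sA$ with
\[
f_n\to f\quad\mm\text{-a.e.},\qquad\lip f_n\to\mrg f\quad\text{strongly in }L^q(\mm).
\]
It is dense in $q$-energy in $H^{1,q}$ if, for $f\in H^{1,q}$, one can also require $f_n\to f$ in $L^q(\mm)$.
\end{definition}

\subsection{Finite dimensional approximations}

Let $\sA\subset\Lip_b(Y)$ be compatible, let $S\subset Y$ be finite and let $\eps\in(0,1)$. Choosing one $1$-Lipschitz element of $\sA$ for each pair of points of $S$, we obtain a bounded map $\Phi:Y\to(\R^h,|\cdot|_\infty)$ such that
\begin{equation}\label{eq:chart}
\Phi\in\sA^h,\qquad\Lip(\Phi)\le1,\qquad|\Phi(x)-\Phi(y)|_\infty\ge(1-\eps)\,\sfd(x,y)\quad\text{for }x,y\in S.
\end{equation}
We will compose such maps with polynomials given by the next lemma.

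\begin{lemma}\label{le:poly}
Endow $\R^m$ with any norm. Let $\Phi:Y\to\R^m$ be bounded and $1$-Lipschitz, let $g:\R^m\to\R$ be Lipschitz and let $\eps>0$. Then there is a polynomial $P$ such that $u:=P\circ\Phi$ satisfies, for every $x\in Y$,
\[
|u(x)-g(\Phi(x))|\le\eps,\qquad\Lip(u)\le\Lip(g)+\eps,\qquad\lip u(x)\le\Lip\big(g,\rmB(\Phi(x),\eps)\big)+\eps.
\]
\end{lemma}

\begin{proof}
Convolving $g$ with a smooth probability density of sufficiently small support gives a smooth $\tilde g$ with $|\tilde g-g|\le\eps/2$ and $\|\nabla\tilde g(z)\|_*\le\Lip(g,\rmB(z,\eps))$ for every $z$, where $\|\cdot\|_*$ is the dual norm. Let $Q$ be a closed cube containing $\Phi(Y)$. By the Weierstrass theorem in its $\rmC^1$ form, there is a polynomial $P$ with $|P-\tilde g|\le\eps/2$ and $\|\nabla P-\nabla\tilde g\|_*\le\eps$ on $Q$. It remains to note that $\Lip(u)\le\sup_Q\|\nabla P\|_*$, since $Q$ is convex, and that $\lip u(x)\le\|\nabla P(\Phi(x))\|_*$.
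\end{proof}

\subsection{The density result for compatible algebras}

\begin{theorem}\label{thm:pointwise}
Let $\sA\subset\Lip_b(Y)$ be a compatible unital algebra. For every $f\in\Lip_b(Y)$ there is a uniformly bounded and equi-Lipschitz sequence $(f_n)_n\subset\sA$ such that
\[
\lim_nf_n(x)=f(x),\qquad\limsup_n\lip f_n(x)\le\lip f(x)\qquad\text{for every }x\in Y.
\]
\end{theorem}

\begin{proof}
After adding a constant and rescaling, we may assume $0\le f\le1$ and $\Lip(f)\le1$. Let $(y_j)_j$ be a dense sequence in $Y$ and set
\[
\ell_j(r):=\Lip(f,\rmB(y_j,r)),\qquad c_j(t):=f(y_j)+\int_0^{\min\{t,1\}}\big(\ell_j(\sqrt s)+4s\big)\dd s,\qquad r,t\ge0.
\]
Since $\ell_j$ is nondecreasing with values in $[0,1]$, we have
\begin{equation}\label{eq:c}
0\le c_j\le4,\qquad\Lip(c_j)\le5,\qquad\Lip(c_j,[0,r])\le\ell_j(\sqrt r)+4r.
\end{equation}

\emph{Claim 1}. For all $x\in Y$ and $j\in\N$, $\ c_j(\sfd(x,y_j))\ge f(x)+\min\{1,\sfd(x,y_j)^2\}$.

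\emph{Proof of claim 1}. Put $t:=\sfd(x,y_j)$. If $t\ge1$, then $c_j(t)\ge2\ge f(x)+1$. If $t<1$, we use $\ell_j(\sqrt s)\ge\ell_j(t)$ for $s\in[t^2,t]$ to get
\[
c_j(t)\ge f(y_j)+(t-t^2)\ell_j(t)+2t^2\ge f(y_j)+t\,\ell_j(t)+t^2\ge f(x)+t^2.
\]

We now define $f_n$. By \eqref{eq:chart} there is a $1$-Lipschitz map $\Phi_n:Y\to(\R^{h_n},|\cdot|_\infty)$, with components in $\sA$, such that $|\Phi_n(y_i)-\Phi_n(y_j)|_\infty\ge\sfd(y_i,y_j)-1/n$ for $i,j\le n$. Let
\begin{equation}\label{eq:g}
g_n(z):=\min_{j\le n}c_j\big(|z-\Phi_n(y_j)|_\infty\big),\qquad z\in\R^{h_n},
\end{equation}
and let $f_n=P_n\circ\Phi_n\in\sA$ be given by Lemma \ref{le:poly} for $g_n$ and $\eps=1/n$. By \eqref{eq:c}, $|f_n|\le5$ and $\Lip(f_n)\le6$. Fix $x\in Y$ and put
\[
U_n:=\rmB(\Phi_n(x),1/n),\qquad\eta_n:=\frac1n+\min_{i\le n}\sfd(x,y_i),
\]
so that $\eta_n\to0$. By Lemma \ref{le:poly}, it suffices to prove
\begin{equation}\label{eq:goal}
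\lim_ng_n(\Phi_n(x))=f(x),\qquad\limsup_n\Lip(g_n,U_n)\le\lip f(x).
\end{equation}

\emph{Claim 2}. If $z\in U_n$ and $j$ attains the minimum in \eqref{eq:g}, then
\[
f(x)+\min\{1,\sfd(x,y_j)^2\}-10\eta_n\le g_n(z)\le f(x)+6\eta_n.
\]

\emph{Proof of claim 2}. Let $y_i$ be a nearest point to $x$ among $y_1,\dots,y_n$. Then $|z-\Phi_n(y_i)|_\infty\le\eta_n$, and therefore $g_n(z)\le f(y_i)+5\eta_n\le f(x)+6\eta_n$. Moreover
\[
|z-\Phi_n(y_j)|_\infty\ge\sfd(y_i,y_j)-\frac1n-\eta_n\ge\sfd(x,y_j)-2\eta_n.
\]
As $c_j$ is nondecreasing and $5$-Lipschitz, $g_n(z)\ge c_j(\sfd(x,y_j))-10\eta_n$, and claim 1 gives the lower bound.

\smallskip
The first limit in \eqref{eq:goal} follows from claim 2. The claim also shows that, once $16\eta_n<1$, the minimum in \eqref{eq:g} can be restricted on $U_n$ to the indices $j$ with $\sfd(x,y_j)\le4\sqrt{\eta_n}$. For these indices, $|z-\Phi_n(y_j)|_\infty\le r_n:=5\sqrt{\eta_n}$ on all of $U_n$, and $\rmB(y_j,\sqrt{r_n})\subset\rmB(x,r_n+\sqrt{r_n})$. The last bound in \eqref{eq:c} thus gives
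\[
\Lip(g_n,U_n)\le\Lip\big(f,\rmB(x,r_n+\sqrt{r_n})\big)+4r_n,
\]
and the right-hand side tends to $\lip f(x)$.
\end{proof}

\begin{corollary}\label{cor:energy}
A compatible unital algebra $\sA\subset\Lip_b(Y)$ is dense in $q$-energy in $D^{1,q}(Y,\sfd,\mm)$ and in $H^{1,q}(Y,\sfd,\mm)$, for every finite positive Borel measure $\mm$ and every $q\in(1,+\infty)$.
\end{corollary}

\begin{proof}
Let $f\in D^{1,q}$ and $G:=\mrg f$. Take $(u_n)_n$ as in the definition of relaxed gradient, converging to $f$ $\mm$-a.e.\ after passing to a subsequence. By Mazur's lemma and the convexity of $u\mapsto\lip u$, we can replace the $u_n$ by convex combinations of their tails so that $\limsup_n\|\lip u_n\|_{L^q}\le\|G\|_{L^q}$. Truncations do not increase $\lip$. Hence, if $f\in L^q(\mm)$, by truncating and taking a diagonal sequence we may also assume $u_n\to f$ in $L^q(\mm)$.

Theorem \ref{thm:pointwise}, dominated convergence and Fatou's lemma provide $f_n\in\sA$ with
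\[
\|f_n-u_n\|_{L^q}\le2^{-n},\qquad\|\lip f_n\|_{L^q}\le\|\lip u_n\|_{L^q}+2^{-n}.
\]
So $f_n\to f$ $\mm$-a.e., and also in $L^q(\mm)$ if $f\in L^q(\mm)$. Any weak limit of a subsequence of $(\lip f_n)_n$ is a relaxed gradient of $f$ with norm at most $\|G\|_{L^q}$, and therefore equals $G$. Thus $\lip f_n\rightharpoonup G$ and the norms converge, which implies strong convergence in $L^q(\mm)$.
\end{proof}

\section{Wasserstein spaces and empirical measures}\label{sec:wass}

From now on $(X,\sfd)$ is complete and separable and $p\in[1,+\infty)$. We denote by $\prob(X)$ the Borel probability measures on $X$ and by $\prob_p(X)$ those with finite $p$-th moment. For $\mu,\nu\in\prob_p(X)$,
\[
W_p(\mu,\nu):=\inf_\gamma\Big(\int_{X\times X}\sfd^p\dd\gamma\Big)^{1/p},
\]
where $\gamma$ ranges over the couplings of $\mu$ and $\nu$. We use one standard result: $(\prob_p(X),W_p)$ is a complete and separable metric space in which the finitely supported measures are dense \cite[Theorem 6.18]{Villani}.

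For $x,x'\in X^N$ we set
\[
\sfd_N(x,x'):=\Big(\frac1N\sum_{i=1}^N\sfd(x_i,x_i')^p\Big)^{1/p},\qquad\emp_N(x):=\frac1N\sum_{i=1}^N\delta_{x_i}.
\]

\begin{lemma}\label{le:sample}\
\begin{enumerate}[\rm(1)]
\item The map $\emp_N:(X^N,\sfd_N)\to(\prob_p(X),W_p)$ is $1$-Lipschitz.
\item If $u\in\Lip_b(X^N,\sfd_N)$, then $\mu\mapsto\int u\dd\mu^{\otimes N}$ is $\Lip(u)$-Lipschitz on $\prob_p(X)$.
\item If $\mu$ is finitely supported and $\nu\in\prob_p(X)$, then $\int W_p(\emp_N(x),\nu)\dd\mu^{\otimes N}(x)\to W_p(\mu,\nu)$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the coupling $\frac1N\sum_i\delta_{(x_i,x_i')}$.

(2) If $\gamma$ couples $\mu$ and $\mu'$, then $\gamma^{\otimes N}$ couples $\mu^{\otimes N}$ and $(\mu')^{\otimes N}$. By Jensen's inequality,
\[
\Big|\int u\dd\mu^{\otimes N}-\int u\dd(\mu')^{\otimes N}\Big|\le\Lip(u)\Big(\int\sfd_N^p\dd\gamma^{\otimes N}\Big)^{1/p}=\Lip(u)\Big(\int\sfd^p\dd\gamma\Big)^{1/p}.
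\]

(3) By the triangle inequality we may take $\nu=\mu$. Let $S$ be the support of $\mu$. Leaving the common mass in place gives, for $x\in S^N$,
\[
W_p(\emp_N(x),\mu)^p\le(\diam S)^p\sum_{y\in S}\big|\emp_N(x)(\{y\})-\mu(\{y\})\big|.
\]
Under $\mu^{\otimes N}$, the frequency $\emp_N(x)(\{y\})$ has mean $\mu(\{y\})$ and variance at most $1/N$. So the integral of the right-hand side tends to $0$, and Jensen's inequality concludes.
\end{proof}

\section{The Wasserstein Sobolev space \texorpdfstring{$H^{1,q}(\prob_p(X),W_p,\mm)$}{}}\label{sec:main}

\subsection{Compatibility of cylinder functions}

Let $\sE\subset\Lip_b(X)$ be an algebra. For $\phi\in\sE$, the function $\lin\phi(\mu):=\int\phi\dd\mu$ is bounded, and it is Lipschitz on $\prob_p(X)$ by Lemma \ref{le:sample}(2) with $N=1$. Because of this boundedness, we may allow any $\psi\in\rmC^1(\R^k)$ in \eqref{eq:cyl}. Hence $\cyl$ is a unital subalgebra of $\Lip_b(\prob_p(X))$ containing every $\lin\phi$.

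\begin{theorem}\label{thm:lift}
If $\sE$ is compatible on $(X,\sfd)$, then $\cyl$ is compatible on $(\prob_p(X),W_p)$.
\end{theorem}

\begin{proof}
Let $\Delta(\mu_0,\mu_1)$ be the supremum of $|F(\mu_1)-F(\mu_0)|$ over the $1$-Lipschitz $F\in\cyl$. It is a pseudodistance bounded by $W_p$, so it is $W_p$-continuous. It is therefore enough to prove $\Delta(\mu_0,\mu_1)\ge W_p(\mu_0,\mu_1)$ when $\mu_0$ and $\mu_1$ are concentrated on a finite set $S$.

Fix $\eps\in(0,1)$ and take $\Phi\in\sE^h$ as in \eqref{eq:chart}. Put $\nu_k:=\Phi_\sharp\mu_k$ for $k=0,1$; these are measures on $(\R^h,|\cdot|_\infty)$. The inverse of $\Phi|_S$ is $(1-\eps)^{-1}$-Lipschitz and maps couplings of $\nu_0,\nu_1$ to couplings of $\mu_0,\mu_1$. Hence
\begin{equation}\label{eq:push}
W_p(\nu_0,\nu_1)\ge(1-\eps)W_p(\mu_0,\mu_1).
\end{equation}

Endow $(\R^h)^N$ with the norm $\big(\frac1N\sum_i|z_i|_\infty^p\big)^{1/p}$. The map $x\mapsto(\Phi(x_1),\dots,\Phi(x_N))$ from $(X^N,\sfd_N)$ to $(\R^h)^N$ is bounded and $1$-Lipschitz. By Lemma \ref{le:sample}(1), the function
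\[
g_N(z):=W_p(\emp_N(z),\nu_0),\qquad z\in(\R^h)^N,
\]
is $1$-Lipschitz. Lemma \ref{le:poly} thus gives a polynomial $P_N$ such that $u_N(x):=P_N(\Phi(x_1),\dots,\Phi(x_N))$ is $(1+\eps)$-Lipschitz and differs from $g_N(\Phi(x_1),\dots,\Phi(x_N))$ by at most $\eps$. Define
\[
F_N(\mu):=\int_{X^N}u_N\dd\mu^{\otimes N}.
\]

The function $u_N$ is a linear combination of products $\theta_1(x_1)\cdots\theta_N(x_N)$ with $\theta_i\in\sE\cup\{1\}$. By Fubini's theorem, such a product has integral $\lin{\theta_1}(\mu)\cdots\lin{\theta_N}(\mu)$, so $F_N\in\cyl$. By Lemma \ref{le:sample}(2), $\Lip(F_N)\le1+\eps$. Finally, Lemma \ref{le:sample}(3) gives
\[
\Big|F_N(\mu_k)-\int g_N\dd\nu_k^{\otimes N}\Big|\le\eps,\qquad\lim_{N}\int g_N\dd\nu_k^{\otimes N}=W_p(\nu_k,\nu_0),\qquad k=0,1.
\]
Together with \eqref{eq:push}, these facts yield
\[
(1+\eps)\Delta(\mu_0,\mu_1)\ge\liminf_N\big(F_N(\mu_1)-F_N(\mu_0)\big)\ge(1-\eps)W_p(\mu_0,\mu_1)-2\eps.
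\]
We conclude by letting $\eps\downarrow0$.
\end{proof}

\subsection{The density result in metric spaces and in Banach spaces}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main2}]
If $\sE$ is compatible, then $\cyl$ is a compatible unital algebra on the separable space $Y=\prob_p(X)$, by Theorem \ref{thm:lift}. Theorem \ref{thm:pointwise} then gives Theorem \ref{thm:main2}, and Corollary \ref{cor:energy} gives the density in energy.

It remains to check that the two algebras of Theorem \ref{thm:main} are compatible. In case (b) this is the assumption on $(\phi_k)_k$, which forces each $\phi_k$ to be $1$-Lipschitz. In case (a), given $x,y\in\B$, choose $x^*\in\B^*$ with $\|x^*\|_*\le1$ and $\langle x^*,x-y\rangle=\|x-y\|$. The functions $\phi_R:=R\sin(\langle x^*,\cdot\rangle/R)$ belong to $\rmC^1_b(\B)$ and are $1$-Lipschitz, and $\phi_R(x)-\phi_R(y)\to\|x-y\|$ as $R\to+\infty$.
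\end{proof}

\begin{remark}
The proof only uses that $\cyl$ is a unital subalgebra of $\Lip_b(\prob_p(X))$ containing the functions $\lin\phi$. Both theorems therefore remain true when $\psi$ in \eqref{eq:cyl} is required to be a polynomial.
\end{remark}

\begin{remark}
The results of \cite[Section 5]{Sodini} on reflexivity, uniform convexity and Clarkson's inequalities use the density theorem only through its statement, together with the formula for $\lip F$ in \cite[Proposition 4.7]{Sodini}. We do not repeat their proofs, which now require none of the theory of Kantorovich potentials developed there.
\end{remark}

\end{document}
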